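\documentclass[leqno]{article}
\usepackage{amsmath,amssymb}

\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Th}[Lemma]{Theorem}
\newtheorem{Prop}[Lemma]{Proposition}
\newtheorem{Cor}[Lemma]{Corollary}
\newtheorem{Def}[Lemma]{Definition}
\newtheorem{Ex}[Lemma]{Example}
\newenvironment{Proof}{\noindent{\sc Proof.}\ }{~\rule{1ex}{1ex}\vspace{0.4truecm}}
\newenvironment{Proofmain}{\noindent\textbf{Proof of Theorem~\ref{main}.}\ }{~\rule{1ex}{1ex}\vspace{0.4truecm}}
\newcommand{\N}{\mathbb N}
\newcommand{\No}{{\mathbb N}_0}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\supp}{\mathrm{supp}\,}
\newcommand{\infsupp}{\mathrm{inf\mbox{-}supp}\,}
\newcommand{\End}{\mathrm{End}}
\newcommand{\Hom}{\mathrm{Hom}}

\begin{document}

\title{A short proof of the Herbera--P\v r\'\i hoda theorem\\ on noetherian semilocal rings}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

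\begin{abstract}
Herbera and P\v r\'\i hoda showed that the monoids of dimension vectors of countably generated projective modules over noetherian semilocal rings are the solution sets in $(\No\cup\{\infty\})^k$ of finite systems of homogeneous linear equations and congruences having a solution in $\N^k$. We give a short proof that uses only textbook algebra. The equations are read off from two closure properties: the monoid is closed under differences and under multiplication by $\infty$. Conversely, each system is realized in one step, by an order over a discrete valuation ring.
\end{abstract}

Let $R$ be a semilocal ring with $k$ simple right modules up to isomorphism. Counting their multiplicities in $P/PJ(R)$ attaches a vector in $(\No\cup\{\infty\})^k$ to each countably generated projective right module $P$. By a theorem of P\v r\'\i hoda \cite{P1}, this vector determines $P$. So to describe the monoid $V^*(R)$ of isomorphism classes of such modules is to say which vectors occur.

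For finitely generated projective modules, Facchini and Herbera \cite{FH} found that the possible monoids are those cut out in $\No^k$ by linear equations and congruences. Herbera and P\v r\'\i hoda \cite{HP} proved that, for noetherian semilocal rings, the countably generated case has the same answer once the unknowns may take the value $\infty$. Their theorem is quoted in later work, such as \cite{HP2,HPW}, but we know of no proof other than the original one. In this paper we give a much shorter one; see Theorem~\ref{main} for the statement.

One half of the task is to find the equations. In \cite[\S\S 6--7]{HP} the monoid is encoded as a \emph{system of supports}. The equations then come from a study of the supports in full affine monoids, a separate treatment of the monoids $A+\infty\cdot A$, and an induction that attaches one support at a time. We need none of these. For each set $I$ of coordinates we write down directly a few equations that hold on the monoid and decide membership for the vectors that are infinite exactly on $I$. The only input is that the monoid is closed under differences and under multiplication by $\infty$.

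These closure properties rest on ideas of Whitehead \cite{Wh} and P\v r\'\i hoda \cite{P2}, which have been developed further in \cite{HP3,AHP}. Their results are cited in \cite{HP}. We prove the little that is needed, so that no part of the difficulty is left in a reference.

The other half is to find the ring. In \cite[\S\S 3--5]{HP} a ring is built for each equation and for each congruence, and these rings are combined by repeated pullbacks. This calls for Ore localization, the Camps--Dicks theorem, and criteria for a pullback to be noetherian. We keep the main ideas of that construction: skew polynomial rings, block diagonal embeddings and Milnor's patching \cite{Mi}. However, we first give all the conditions the same shape, and then one principal ideal domain and one pullback suffice. The ring obtained is a finite algebra over a discrete valuation ring, so it is evidently noetherian and semilocal.

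Notation is fixed in \S\ref{monoids}. In \S\ref{noetherian} we prove the closure properties and state the theorem. Sections \ref{tools} and \ref{construction} construct the ring, and \S\ref{equations} finds the equations and completes the proof. Some consequences and an example are given in \S\ref{final}.

\bigskip

Rings are unital, modules are right modules unless we say otherwise, and noetherian means noetherian on both sides. We put $\N=\{1,2,\dots\}$, $\No=\N\cup\{0\}$ and $\No^*=\No\cup\{\infty\}$, with the usual arithmetic and $0\cdot\infty=0$. Numbered references to \cite{HP} follow its arXiv version.

\section{Monoids of dimension vectors}\label{monoids}

We order $(\No^*)^k$ componentwise and write $a\cdot x=\sum_i a_ix_i$. The complement of $I\subseteq\{1,\dots,k\}$ is denoted by $I^c$.

\begin{Def}
For $x\in(\No^*)^k$ put $\infsupp x=\{i\mid x_i=\infty\}$ and $\infty\cdot x=(\infty\cdot x_i)_i$. If $x\le y$, the \emph{difference} $y-x$ has $i$-th entry $y_i-x_i$ when $y_i$ is finite, and $\infty$ when $y_i=\infty$. A submonoid $M$ of $(\No^*)^k$ is \emph{closed under differences} if $y-x\in M$ whenever $x,y\in M$ and $x\le y$.
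\end{Def}

Let $R$ be semilocal, with Jacobson radical $J=J(R)$. Fix an onto homomorphism
\[\varphi\colon R\to S=S_1\times\cdots\times S_k,\qquad S_i=M_{n_i}(D_i),\]
with kernel $J$, where the $D_i$ are division rings. If $P$ is a countably generated projective module, its \emph{dimension vector} $\dim_\varphi P\in(\No^*)^k$ has as $i$-th entry the length of $P\otimes_RS_i$. These vectors form a submonoid $\dim_\varphi V^*(R)$ containing $\dim_\varphi R=(n_1,\dots,n_k)$. Those of the finitely generated projective modules form the submonoid $\dim_\varphi V(R)$. The result of \cite{P1} identifies $V^*(R)$ with $\dim_\varphi V^*(R)$, but it plays no role in our proofs.

When $R=S$ we just write $\dim$. In that case every vector occurs and determines the module up to isomorphism.

For a two-sided ideal $T$ of $R$, we define $\supp T\subseteq\{1,\dots,k\}$ by $\varphi(T)=\prod_{i\in\supp T}S_i$.

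\section{Noetherian semilocal rings: Closure under differences}\label{noetherian}

In this section $R$ is noetherian and semilocal, and $\varphi$ is as above. The three lemmas are not new. The first is due to P\v r\'\i hoda \cite[\S 3]{P2}, and it uses his chain of ideals; see also \cite[\S 5]{HP3}.

\begin{Lemma}\label{ideal}
For every countably generated projective module $P$ there is an ideal $T=T^2$ such that $P/PT$ is finitely generated and $\supp T=\infsupp(\dim_\varphi P)$.
\end{Lemma}

\begin{Proof}
Take a dual basis $p_j\in P$, $f_j\in\Hom_R(P,R)$, $j\in\N$. Thus, for each $p\in P$, almost all $f_j(p)$ vanish and $p=\sum_jp_jf_j(p)$. Let $T_s$ be the two-sided ideal generated by the $f_j(P)$ with $j>s$. These ideals form a descending chain, and $p_1,\dots,p_s$ generate $P$ modulo $PT_s$.

If $i\notin\supp T_s$, then $P\otimes_RS_i$ is a quotient of $P/PT_s$, so it is finitely generated. Conversely, if $P\otimes_RS_i$ is finitely generated, then $f_j\otimes_RS_i=0$ for almost all $j$, so $i\notin\supp T_s$ for large $s$. Hence we can fix $s$ such that $\supp T_{s'}=\infsupp(\dim_\varphi P)$ for all $s'\ge s$.

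Choose $s'\ge s$ such that $f_j(p_l)=0$ whenever $j>s'$ and $l\le s$, and put $T=T_{s'}$. For $j>s'$ and $p\in P$,
\[f_j(p)=\sum_{l>s}f_j(p_l)f_l(p)\in TT_s .\]
Since $\varphi(T_s)=\varphi(T)$, this gives $T\subseteq TT_s\subseteq T^2+TJ$. As $T_R$ is finitely generated, Nakayama's lemma yields $T=T^2$.
\end{Proof}

Next comes Whitehead's criterion for projectivity \cite{Wh}, which holds over any ring.

\begin{Lemma}\label{limit}
Let $X_0\stackrel{A_0}{\longrightarrow}X_1\stackrel{A_1}{\longrightarrow}\cdots$ be homomorphisms of free modules. If for each $j$ there is $B_j\colon X_{j+2}\to X_{j+1}$ with $A_j=B_jA_{j+1}A_j$, then $\varinjlim X_j$ is projective.
\end{Lemma}

\begin{Proof}
Let $Y\to Y'$ be onto, and let $g\colon\varinjlim X_j\to Y'$ be given by maps $g_j\colon X_j\to Y'$ with $g_j=g_{j+1}A_j$. We define lifts $h_j\colon X_j\to Y$ of the $g_j$, starting with any lift $h_1$ of $g_1$. Given $h_{j+1}$, take any lift $h$ of $g_{j+2}$ and put
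\[h_{j+2}=h+(h_{j+1}-hA_{j+1})B_j .\]
This still lifts $g_{j+2}$, and $h_{j+2}A_{j+1}A_j=h_{j+1}A_j$. So the maps $h_{j+1}A_j\colon X_j\to Y$ are compatible, and they define a lift of $g$.
\end{Proof}

The last lemma is a form of \cite[Lemma~2.6]{P2}, which extends a construction of Whitehead.

\begin{Lemma}\label{lift}
Let $T=T^2$ be an ideal of $R$, and let $X$ be a finitely generated projective $R/T$-module. There is a countably generated projective $R$-module $P$ such that $P/PT\cong X$ and $\dim_\varphi P$ is infinite on $\supp T$.
\end{Lemma}

\begin{Proof}
Write $T=R\tau_1+\cdots+R\tau_r$ with $r\ge1$. Then $T=T^2=\sum_{l,l'}R\tau_l\tau_{l'}$. Choose $d\ge1$ and $e_0\in M_d(R)$ which, modulo $T$, is an idempotent with image $X$. Put $d_j=(r+1)^jd$. Let $e_j\in M_{d_j}(R)$ be $e_0$ extended by zeros, and let $1$ be the identity matrix of size $d_j$. Define
\[A_j=\begin{pmatrix}e_j\\ \tau_11\\ \vdots\\ \tau_r1\end{pmatrix}\colon R^{d_j}\to R^{d_{j+1}},\qquad P=\varinjlim R^{d_j}.\]
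Among the blocks of $A_{j+1}A_j$ are $e_j^2$ and all the $\tau_l\tau_{l'}1$. So the left module spanned by its rows contains every row with entries in $T$. Since $e_j\equiv e_j^2$ modulo $T$, it contains all the rows of $A_j$. Thus $A_j=B_jA_{j+1}A_j$ for some $B_j$, and $P$ is projective by Lemma~\ref{limit}.

Modulo $T$, the map $A_j$ kills the kernel of $e_j$ and carries the image of $e_j$ isomorphically onto that of $e_{j+1}$. Hence $P/PT\cong X$.

If $i\in\supp T$, the images of $\tau_1,\dots,\tau_r$ generate $S_i$ as a left ideal, so every $A_j\otimes_RS_i$ is injective. Therefore $P\otimes_RS_i$ contains $S_i^{d_j}$ for all $j$, and it has infinite length.
\end{Proof}

We combine these lemmas as in the proof of \cite[Corollary~2.4]{HP}.

\begin{Prop}\label{closed}
The monoid $M=\dim_\varphi V^*(R)$ is closed under differences and under $x\mapsto\infty\cdot x$. Moreover, $\dim_\varphi V(R)=M\cap\No^k$.
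\end{Prop}

\begin{Proof}
Clearly $\dim_\varphi P^{(\omega)}=\infty\cdot\dim_\varphi P$.

Let $x=\dim_\varphi P\le y=\dim_\varphi Q$, and put $K=\infsupp y$. Lemma~\ref{ideal}, applied to $P\oplus Q$, gives $T=T^2$ with $\supp T=K$ such that $P/PT$ and $Q/QT$ are finitely generated. They are projective over $R/T$, and $R/T$ modulo its radical is $\prod_{i\notin K}S_i$. As $x\le y$, there is an epimorphism from $Q/QT$ to $P/PT$ modulo the radical. It lifts to a map $Q/QT\to P/PT$, which is onto by Nakayama's lemma and hence splits. The kernel $X$ is finitely generated projective, and $X\otimes_RS_i$ has length $y_i-x_i$ for $i\notin K$. The module that Lemma~\ref{lift} attaches to $X$ has dimension vector $y-x$.

Finally, if $\dim_\varphi P\in\No^k$, the ideal $T$ of Lemma~\ref{ideal} lies in $J$. Then $T=T^2\subseteq TJ$, so $T=0$ and $P$ is finitely generated. The other inclusion is clear.
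\end{Proof}

\begin{Def}
A submonoid of $(\No^*)^k$ is \emph{defined by a system of equations} if it is the set of all $t\in(\No^*)^k$ satisfying a finite, possibly empty, list of conditions of the forms
\[a\cdot t=b\cdot t\qquad\mbox{and}\qquad a\cdot t\in m\No^*,\]
where $a,b\in\No^k$ and $m\ge2$ is an integer.
\end{Def}

The equivalence of (1), (2) and (3) below is \cite[Theorem~2.7]{HP}. Condition (4) is the one through which our proof passes.

\begin{Th}\label{main}
For $k\in\N$ and a submonoid $M$ of $(\No^*)^k$ that contains $n=(n_1,\dots,n_k)\in\N^k$, the following are equivalent.
\begin{itemize}
\item[(1)] $M$ is defined by a system of equations.
\item[(2)] Over every field $F$ there are a noetherian semilocal algebra $R$, division algebras $D_1,\dots,D_k$, and an onto algebra homomorphism $\varphi\colon R\to\prod_iM_{n_i}(D_i)$ with kernel $J(R)$, such that $\dim_\varphi V^*(R)=M$.
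\item[(3)] There are a noetherian semilocal ring $R$, division rings $D_1,\dots,D_k$, and an onto ring homomorphism $\varphi\colon R\to\prod_iM_{n_i}(D_i)$ with kernel $J(R)$, such that $\dim_\varphi V^*(R)=M$.
\item[(4)] $M$ is closed under differences and under $x\mapsto\infty\cdot x$.
\end{itemize}
In (2) and (3) one also has $\dim_\varphi V(R)=M\cap\No^k$.
\end{Th}

\section{Principal ideal domains and pullbacks}\label{tools}

By an \emph{order} over a discrete valuation ring $O$ we mean an $O$-algebra that is finitely generated and free as an $O$-module. The skew polynomial ring in the next lemma is the one used in \cite[\S 3]{HP}. We localize it only at central elements.

\begin{Lemma}\label{pid}
Let $F$ be a field and $m\in\N$. There are a field $E\supseteq F$, a discrete valuation ring $O=E\oplus uO$ with maximal ideal $uO$, and an $O$-order $\Lambda$ such that all projective $\Lambda$-modules are free and $\Lambda/u\Lambda\cong M_m(E)\times M_m(E)$ as $E$-algebras.
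\end{Lemma}

\begin{Proof}
Let $\sigma$ permute the variables of $L=F(\xi_1,\dots,\xi_m)$ cyclically. Let $E$ be its fixed field, so that $[L:E]=m$, and put $c=\xi_1+\cdots+\xi_m\in E$. The skew polynomial ring $\Lambda_0=L[\theta;\sigma]$, where $\theta\lambda=\sigma(\lambda)\theta$, is a principal ideal domain by the division algorithm. The element
\[u=(\theta^m-1)(\theta^m-c^m)\]
is central, and division by $u$ shows that $\Lambda_0$ is free of finite rank over $E[u]$.

For $\gamma\in\{1,c\}$, let $L$ act on itself by multiplication and let $\theta$ act as $\gamma\sigma$. This defines a homomorphism $\Lambda_0/(\theta^m-\gamma^m)\to\End_E(L)\cong M_m(E)$. It is injective because $1,\sigma,\dots,\sigma^{m-1}$ are linearly independent over $L$, and it is onto because both sides have dimension $m^2$ over $E$. Since $c^m\ne1$, the Chinese remainder theorem gives $\Lambda_0/u\Lambda_0\cong M_m(E)\times M_m(E)$.

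Put $O=E[u]_{(u)}$ and $\Lambda=\Lambda_0\otimes_{E[u]}O$. Then $\Lambda/u\Lambda=\Lambda_0/u\Lambda_0$. As a central localization of $\Lambda_0$, the ring $\Lambda$ is a principal ideal domain. Over such a ring every submodule of a free module is free \cite[\S 2E]{Lam}.
\end{Proof}

We also need a special case of Milnor's patching theorem \cite[\S 2]{Mi}. The standard formula for the index map in $K$-theory proves it in a few lines.

\begin{Lemma}\label{patch}
Let $\pi\colon H\to\overline H$ be an onto ring homomorphism, let $S$ be a subring of $\overline H$, and put $R=\pi^{-1}(S)$. For a countably generated projective $S$-module $Y$, the following are equivalent.
\begin{itemize}
\item[(i)] $Y\cong P\otimes_RS$ for a countably generated projective $R$-module $P$.
\item[(ii)] $Y\otimes_S\overline H\cong Q\otimes_H\overline H$ for a countably generated projective $H$-module $Q$.
\end{itemize}
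\end{Lemma}

\begin{Proof}
If (i) holds, take $Q=P\otimes_RH$.

Assume (ii). All matrices below are countable and column finite, and bars denote images under $\pi$. Represent $Y$ and $Q$ by idempotent matrices $e$ over $S$ and $f$ over $H$. Lifting the isomorphism in (ii) and its inverse, we get matrices $a=af$ and $b=fb$ over $H$ with $\bar a\bar b=e$ and $\bar b\bar a=\bar f$. Then $c=f-ba$ satisfies $fc=cf=c$ and $\bar c=0$. Put
\[v=\begin{pmatrix}a\\ c\end{pmatrix},\qquad w=\begin{pmatrix}(f+c)b&\ c\end{pmatrix}.\]
We have $wv=(f+c)(f-c)+c^2=f$ and $vf=v$, so $vw$ is idempotent. Its image under $\pi$ is $\left(\begin{smallmatrix}e&0\\0&0\end{smallmatrix}\right)$. Hence $vw$ has entries in $R$, and the projective $R$-module it represents satisfies (i).
\end{Proof}

\section{Orders with prescribed $V^*(R)$}\label{construction}

\begin{Th}\label{realization}
Let $F$ be a field. Let $M\subseteq(\No^*)^k$ be defined by a system of equations, and let $n\in M\cap\N^k$. Then there are a field $E\supseteq F$, an order $R$ over a discrete valuation ring containing $E$, and an onto $E$-algebra homomorphism $\varphi\colon R\to S=\prod_iM_{n_i}(E)$ with kernel $J(R)$, such that $\dim_\varphi V^*(R)=M$. In particular, $R$ is a noetherian semilocal $F$-algebra.
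\end{Th}

\begin{Proof}
\textbf{Step 1.} \emph{A normal form for the system.} Let $m\in\N$ be a common multiple of the moduli. Multiply each equation by $m$, and each congruence modulo $m'$ by $m/m'$. This does not change the solutions in $(\No^*)^k$, and it lets us write the system as
\begin{equation}\label{normal}
a_j\cdot t=b_j\cdot t\in m\No^*\qquad(j=1,\dots,r),
\end{equation}
where $a_j,b_j\in\No^k$, and $a_j=b_j$ for the congruences. Add the trivial condition with $a_j=b_j=(m,\dots,m)$. As $n\in\N^k$ is a solution, $a_j=0$ forces $b_j=0$, and we discard such conditions. Then $a_j\cdot n=b_j\cdot n=ms_j$ with $s_j\in\N$.

\medskip\noindent\textbf{Step 2.} \emph{The ring.} Take $E$, $O$, $u$ and $\Lambda$ from Lemma~\ref{pid}, and consider the projection
\[\pi\colon H=\prod_{j=1}^rM_{s_j}(\Lambda)\longrightarrow\overline H=H/uH=\prod_{j=1}^r\bigl(M_{ms_j}(E)\times M_{ms_j}(E)\bigr).\]
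For $0\ne a\in\No^k$, let $\rho_a\colon S\to M_{a\cdot n}(E)$ be the block diagonal map in which the number of copies of the $i$-th component is the $i$-th entry of $a$. The maps $(\rho_{a_j},\rho_{b_j})$ define an $E$-algebra homomorphism $S\to\overline H$, which is injective thanks to the trivial condition. Identify $S$ with its image, and put
\[R=\pi^{-1}(S),\qquad\varphi=\pi|_R .\]
Since $R$ contains $E$ and $uH$, it is an $O$-subalgebra of $H$. So it is an $O$-order, and in particular it is noetherian. As $H$ is a finite $O$-algebra, $uH\subseteq J(H)$. Hence each element of $1+uH$ has an inverse in $1+uH\subseteq R$, which shows that $uH\subseteq J(R)$. Equality holds because $R/uH=S$ is semisimple.

\medskip\noindent\textbf{Step 3.} \emph{The dimension vectors.} Let $x\in(\No^*)^k$, and let $Y$ be the $S$-module with $\dim Y=x$. The map $\rho_a$ sends a primitive idempotent of $M_{n_i}(E)$ to an idempotent whose rank is the $i$-th entry of $a$. Therefore
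\[\dim(Y\otimes_S\overline H)=(a_j\cdot x,\ b_j\cdot x)_{j=1}^r .\]
By Morita equivalence and Lemma~\ref{pid}, the projective $M_{s_j}(\Lambda)$-modules are the direct sums of copies of the row module $\Lambda^{s_j}$. Modulo $u$, this module has dimension vector $(m,m)$. So $Y$ satisfies Lemma~\ref{patch}(ii) if and only if each pair $(a_j\cdot x,b_j\cdot x)$ lies in $(m,m)\No^*$, that is, if and only if $x$ solves (\ref{normal}). Lemma~\ref{patch} now gives $\dim_\varphi V^*(R)=M$.
\end{Proof}

\section{From differences to systems of equations}\label{equations}

We use the following classical theorem of Gordan \cite{Go}. A variant of it appears as \cite[Lemma~6.3]{HP}.

\begin{Lemma}\label{gordan}
Let $v_1,\dots,v_s$ be vectors in a $\Q$-vector space. If no nontrivial combination of them with nonnegative coefficients is zero, then some linear form is positive on all of them.
\end{Lemma}

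\begin{Proof}
We use induction on $s$, the case $s=1$ being clear. Let $f$ be positive on $v_1,\dots,v_{s-1}$; we may assume $f(v_s)\le0$. The vectors $v_i'=f(v_i)v_s-f(v_s)v_i$, for $i<s$, again satisfy the hypothesis, so some form $g$ is positive on them. Then $h=g(v_s)f-f(v_s)g$ has $h(v_s)=0$ and $h(v_i)=g(v_i')>0$ for $i<s$. Add to $h$ a small positive multiple of a form that is positive on $v_s$.
\end{Proof}

Adding the same unknown to both sides of an equation does not affect the finite solutions, but it makes the equation hold whenever that unknown is infinite. This device occurs, for one unknown at a time, in \cite[Lemma~7.8]{HP}. We apply it to all the unknowns outside a given set at once.

\begin{Th}\label{system}
A submonoid $M$ of $(\No^*)^k$ that is closed under differences and under $x\mapsto\infty\cdot x$ is defined by a system of equations.
\end{Th}

\begin{Proof}
For each $I\subseteq\{1,\dots,k\}$ we find a finite system that holds on $M$, and all of whose solutions $z$ with $\infsupp z=I$ lie in $M$. The union of these $2^k$ systems then defines $M$.

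Fix $I$, and put $M_I=\{x\in M\mid\infsupp x\subseteq I\}$. Since $M_I$ is a monoid, it has an element $v$ whose infinite support $K\subseteq I$ contains those of all its other elements. Let $p$ be the projection onto the coordinates in $K^c$, and let $G$ be the subgroup of $\Z^{K^c}$ generated by $p(M_I)$. Then, for $z\in(\No^*)^k$,
\begin{equation}\label{member}
\infsupp z=K\ \mbox{ and }\ p(z)\in G\quad\Longrightarrow\quad z\in M .
\end{equation}
Indeed, if $p(z)=p(y)-p(x)$ with $x,y\in M_I$, then $x+v\le y+v$ and $z=(y+v)-(x+v)$.

Suppose that $f\in\Z^{K^c}$ is nonnegative on $I\setminus K$, and extend it by zero on $K$. Choose an integer $N>|f_i|$ for all $i$, and let $w$ be $N$ on $I^c$ and $0$ on $I$. Both $w$ and $w+f$ lie in $\No^k$, vanish on $K$, and are positive on $I^c$. So, for $x\in(\No^*)^k$:
\begin{itemize}
\item[(a)] if $\infsupp x\not\subseteq I$, then $(w+f)\cdot x=w\cdot x=\infty$;
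\item[(b)] if $\infsupp x\subseteq K$, then $w\cdot x\in N\No$ and $(w+f)\cdot x=w\cdot x+f\cdot p(x)$.
\end{itemize}
Every $x\in M$ falls under (a), or falls under (b) with $p(x)\in G$. Consequently $M$ satisfies
\begin{align}
(w+f)\cdot t&=w\cdot t&&\mbox{if $f\cdot G=0$,}\label{eq}\\
(w+f)\cdot t&\in m\No^*&&\mbox{if $f\cdot G\subseteq m\Z$ and $N$ is chosen divisible by $m$.}\label{cong}
\end{align}

\noindent\textbf{Case 1.} $K=I$. The group $\Z^{K^c}/G$ is a finite direct sum of cyclic groups. So $G$ is the set of all $g\in\Z^{K^c}$ satisfying finitely many conditions $f\cdot g=0$ or $f\cdot g\in m\Z$, with $f\in\Z^{K^c}$ and $m\ge2$. Take the corresponding conditions (\ref{eq}) and (\ref{cong}). If $z$ satisfies them and $\infsupp z=I$, then $p(z)\in G$ by (b). Hence $z\in M$ by (\ref{member}).

\medskip\noindent\textbf{Case 2.} $K\ne I$. The group $G$ contains no nonzero vector $g\ge0$ supported in $I\setminus K$. Otherwise (\ref{member}) would give $z\in M$ with $\infsupp z=K$ and $p(z)=g$, and $\infty\cdot z\in M_I$ would have an infinite entry outside $K$.

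Clearing denominators, we see that the images in $\Q^{K^c}/\Q G$ of the unit vectors indexed by $I\setminus K$ satisfy the hypothesis of Lemma~\ref{gordan}. So there is $f\in\Z^{K^c}$ with $f\cdot G=0$ that is positive on $I\setminus K$. Take the single equation (\ref{eq}) for this $f$. It has no solution $z$ with $\infsupp z=I$, since for such a $z$ the left side is infinite and the right side is finite.
\end{Proof}

\begin{Proofmain}
Theorem~\ref{realization} gives $(1)\Rightarrow(2)$, and $(2)\Rightarrow(3)$ is trivial. Proposition~\ref{closed} gives $(3)\Rightarrow(4)$ and the assertion about $V(R)$. Theorem~\ref{system} gives $(4)\Rightarrow(1)$.
\end{Proofmain}

\section{Two consequences and an example}\label{final}

The rings of Theorem~\ref{realization} are of a very special kind, so the proof gives a little more than Theorem~\ref{main}.

\begin{Cor}
For every noetherian semilocal ring $R$, the monoid $\dim_\varphi V^*(R)$ is also the monoid of dimension vectors of an order over a discrete valuation ring, with the same vector $(n_1,\dots,n_k)$.
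\end{Cor}

\begin{Proof}
Combine Theorems~\ref{main} and~\ref{realization}.
\end{Proof}

We also recover the left-right symmetry recorded in \cite[Theorem~2.3]{HP}.

\begin{Cor}
Over a noetherian semilocal ring $R$, the countably generated projective left modules and right modules have the same dimension vectors.
\end{Cor}

\begin{Proof}
By Lemmas~\ref{ideal} and~\ref{lift}, $x$ is the dimension vector of a right module if and only if there are an ideal $T=T^2$ with $\supp T=\infsupp x$ and a finitely generated projective right $R/T$-module $X$ such that $X\otimes_RS_i$ has length $x_i$ for all $i\notin\supp T$. The duality $\Hom_{R/T}(-,R/T)$ preserves these lengths, so the condition is symmetric.
\end{Proof}

We finish by running the proof of Theorem~\ref{system} on one of the monoids of \cite[\S 8]{HP}.

\begin{Ex}{\rm
Let $M=\{(s,s)\mid s\in\No\}\cup\{(s,\infty)\mid s\in\No^*\}$.
\begin{itemize}
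\item For $I=\emptyset$ we have $K=I$ and $G=\Z(1,1)$. With $f=(1,-1)$ and $N=2$ we get $3t_1+t_2=2t_1+2t_2$.
\item For $I=\{1\}$ we have $K=\emptyset$ and the same $G$. Case~2, with the same $f$ and $N$, gives $t_1+t_2=2t_2$.
\item For $I=\{2\}$ and $I=\{1,2\}$ we have $K=I$ and $G=\Z^{K^c}$, so no condition is needed.
\end{itemize}
These two equations define $M$. In the ring that Theorem~\ref{realization} builds from them with $n=(1,1)$, the vector $(0,\infty)$ belongs to a nonzero projective module with no nonzero finitely generated direct summand.}
\end{Ex}

\end{document}
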